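\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\title[Sharp Capacity Bounds]{Sharp Capacity Bounds for Dynamical Percolation on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical percolation; capacity; trees; best constants}
\subjclass{Primary 60K35; Secondary 31C15, 60J45}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Cp}{\mathrm{Cap}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
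Khoshnevisan (2008) proved that the probability of dynamical percolation on a
tree, at some time in a given compact set, lies between $1/2$ and $512$ times a
capacity. We replace these constants by $1$ and $8$. Our bounds need no
hypothesis on the tree, and they allow arbitrary edge probabilities and refresh
rates. In this generality both constants are best possible. When all edges have
the same probability and the same rate, we prove that the upper constant must
still exceed $4$, and that $2+2\sqrt2+o(1)$ suffices as the capacity tends to
zero.
\end{abstract}
\maketitle

\section{\bf Introduction}

Consider a locally finite tree $G$ with root $\rho$, and write $\partial G$ for
its set of infinite rays. Declare the edges open independently with probability
$p=1-q$. A theorem of Lyons (1992) determines the probability of percolation to
within a factor of two:
\begin{equation}\label{eq:Lyons}
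 \Cp(\partial G)\le \P\{\rho\leftrightarrow\infty\}\le 2\,\Cp(\partial G).
\end{equation}
The capacity is taken in the kernel $p^{-|v\wedge w|}$, where $|v\wedge w|$
counts the edges shared by the rays $v$ and $w$. Benjamini, Pemantle, and Peres
(1995) proved an estimate of the same form, with the same factor, for the hitting
probabilities of any transient Markov chain. They deduced \eqref{eq:Lyons} by
reading the open rays from left to right. A refinement of \eqref{eq:Lyons} is due
to Marchal (1998).

In the dynamical percolation of H\"aggstr\"om, Peres, and Steif (1997), each edge
is refreshed at rate one; see Steif (2009) for a survey. Given a compact set $D$
of times, one would like an analogue of \eqref{eq:Lyons} of the form
\begin{equation}\label{eq:goal}
 c\,\Cp_h(\partial G\times D)\le
 \P\left(\bigcup_{t\in D}\{\rho\stackrel{t}{\leftrightarrow}\infty\}\right)
 \le C\,\Cp_h(\partial G\times D),
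\end{equation}
where $h$ is the space-time kernel \eqref{eq:h} below. Peres and Steif (1998)
obtained $c=1/2$ for trees that do not percolate at a fixed time, and $C=960e^3$
for spherically symmetric trees. Khoshnevisan (2008, Theorem 2.1) obtained
$C=512$ for all trees, and remarked that this value is probably not optimal.

The difficulty is that the problem has two parameters, a ray and a time, so there
is no first hitting point at which to restart the process. Fitzsimmons and
Salisbury (1989) overcame the same difficulty for several independent Markov
processes. For two independent Markov chains, Salisbury (1996) proved the analogue
of \eqref{eq:goal} with $C/c=1024$. Lyons, Peres, and Schramm (2003, Theorem 3.1)
lowered this ratio to $64$, which is the best general two-parameter constant known
to us.

We prove \eqref{eq:goal} with $c=1$ and $C=8$ (Theorem \ref{th:main}). The tree is
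arbitrary, every edge may have its own probability and its own rate, and
$\partial G\times D$ may be replaced by any compact set of rays and times. Neither
constant in that theorem can be improved (Theorem \ref{th:sharp}).

Since each parameter by itself costs a factor of two, one might have expected
$C=4$. Our examples for the constant $8$ use a finite path of edges with very
different rates, so they leave this guess open when all rates are equal. We
disprove it in that case too. We also show that with equal rates
$C=2+2\sqrt2+o(1)$ is admissible as the capacity tends to zero (Theorem
\ref{th:standard}). We do not determine the exact constant for equal rates.

\section{\bf Main Results}

We write $G$ also for the vertex set, $|v|$ for the height of $v$, and $G_n$ for
the set of vertices of height $n$. The notation $u\le v$ means that $u$ lies on
the path from $\rho$ to the vertex or ray $v$. A vertex $u\ne\rho$ is identified
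with the edge that joins it to its parent $u^-$.

Each edge $u$ carries a probability $p_u=1-q_u\in(0,1)$ and a rate $\lambda_u>0$.
Its state $X_u(t)$, $t\in\R$, is a stationary right-continuous Markov chain that
opens at rate $\lambda_up_u$ and closes at rate $\lambda_uq_u$. These chains are
independent, $X(t)$ denotes the whole configuration, and the probability space is
complete. The \emph{standard model} is the one with $p_u\equiv p$ and
$\lambda_u\equiv1$.

For a vertex or ray $v$, let $A(v,t):=\{\rho\stackrel{t}{\leftrightarrow}v\}$ be
the event that all edges $u\le v$ are open at time $t$. A \emph{target} is a
compact subset of $\partial G\times\R$ or of $G\times\R$, where $G$ is discrete.
For a target $F$ put
\[
 H(F):=\bigcup_{(v,t)\in F}A(v,t).
\]
Thus the event in \eqref{eq:goal} is $H(\partial G\times D)$. Define
\begin{equation}\label{eq:h}
 h\big((v,s);(w,t)\big):=\prod_{\rho<u\le v\wedge w}
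 \left(1+\frac{q_u}{p_u}e^{-\lambda_u|s-t|}\right).
\end{equation}
The energy of a measure is $I_h(\mu):=\iint h\,d\mu\,d\mu$, and $\Cp_h(F)$ is the
reciprocal of the least energy of a probability measure on $F$.

\begin{theorem}\label{th:main}
For every locally finite tree, all edge probabilities and rates, and every target
$F$,
\begin{equation}\label{eq:main}
 \Cp_h(F)\le \P(H(F))\le 8\,\Cp_h(F).
\end{equation}
In particular, \eqref{eq:goal} holds with $c=1$ and $C=8$.
\end{theorem}

The constants remain optimal if we fix the edge probability, allow only targets of
the form $\partial G\times D$, and rule out percolation at fixed times.

\begin{theorem}\label{th:sharp}
Let $p\in(0,1)$ and $\e\in(0,1)$. There exist a tree $G$ with $p_u\equiv p$ and
$\P\{\rho\leftrightarrow\infty\}=0$, rates of which all but finitely many equal
one, and a compact set $D\subseteq[0,1]$, such that
\[
 \P(H(\partial G\times D))\ge(8-\e)\,\Cp_h(\partial G\times D)>0.
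\]
There are also such $G$ and $D$, in the standard model, for which
$0<\P(H(\partial G\times D))\le(1+\e)\,\Cp_h(\partial G\times D)$.
\end{theorem}

Now consider the standard model. Let $C_p(x)$ be the supremum of the ratio
$\P(H(\partial G\times D))/\Cp_h(\partial G\times D)$ over all trees $G$ and
compact sets $D$ such that $0<\Cp_h(\partial G\times D)\le x$. The best upper
constant in \eqref{eq:goal} is then $C_p(1)$.

\begin{theorem}\label{th:standard}
For every $p\in(0,1)$,
\[
 4.01<\lim_{x\downarrow0}C_p(x)\le 2+2\sqrt2<4.83 .
\]
The lower bound persists if we admit only trees with
$\P\{\rho\leftrightarrow\infty\}=0$. In particular, $4.01<C_p(1)\le8$.
\end{theorem}

The following remarks will be used in the proofs.

\begin{remark}\label{rem:cap}
We have $\Cp_h(F)=\sup_\mu\{2\mu(F)-I_h(\mu)\}$, where $\mu$ runs over the finite
measures on $F$. Since $h\ge0$, it follows that capacity is subadditive.
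\end{remark}

\begin{remark}\label{rem:sym}
When $v$ and $w$ are vertices,
\begin{equation}\label{eq:cov}
 h\big((v,s);(w,t)\big)=\frac{\P(A(v,s)\cap A(w,t))}{\P(A(v,s))\,\P(A(w,t))}.
\end{equation}
Hence $h$ is positive semidefinite and $I_h$ is convex. Convexity extends to
measures on rays by monotone convergence. So averaging a measure over
automorphisms that preserve the root and the edge parameters does not increase its
energy. For a spherically symmetric tree in the standard model, we may therefore
restrict attention to measures that are uniform on $\partial G$. Thus Theorem
\ref{th:main} also replaces $512$ by $8$ in Theorem 5.1 of Khoshnevisan (2008).
\end{remark}

\section{\bf Proof of Theorem \ref{th:main}}

We first prove the upper bound for a finite target $F\subset G\times\R$, in which
case we may take $G$ finite. There are two steps. The first treats the tree and
costs a factor of $2$. The second treats time and costs a factor of $4$.

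The left-to-right comparison in the first step comes from Benjamini, Pemantle, and
Peres (1995); see also the work of Evans (1992) and Lyons (1992) on labelled trees.
Projecting onto the past and the future, as in the second step, is the method of
Fitzsimmons and Salisbury (1989). Lyons, Peres, and Schramm (2003) compose three
projections and lose a factor of $4$ at each. We gain in two ways. We project a
random variable that obeys a maximum principle, and we pair the two projections
against each other instead of composing them.

Let $\G_v$ be the sigma-algebra generated by the processes $X_u$ with
$\rho<u\le v$. We will often use the following consequence of independence. If a
random variable depends only on the edges in a set $E_1$, then conditioning it on
the edges in $E_2$ is the same as conditioning it on those in $E_1\cap E_2$.

Let $T$ be the finite set of times that occur in $F$, and put
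$B_v:=\bigcup_{t:(v,t)\in F}A(v,t)$. Let $\K_v$ be the cone of nonnegative
functions of $\{X_u(t):\rho<u\le v,\ t\in T\}$ that vanish off $B_v$.

\begin{lemma}\label{lem:tree}
There exist $f_v\in\K_v$ such that $W:=\sum_vf_v$ satisfies
\begin{equation}\label{eq:W}
 \E[W^2]=\E W\ge\tfrac12\P(H(F)),\qquad
 \E[W\mid\G_w]\le1\quad\text{for all }w\in G.
\end{equation}
\end{lemma}

\begin{proof}
The cone $\sum_v\K_v$ is finitely generated, and hence closed. Let $W=\sum_vf_v$
maximize $\Psi(V):=2\E V-\E[V^2]=1-\E[(1-V)^2]$ on it, and put
$M_v:=\E[W\mid\G_v]$. For small $\e$ of either sign, $f_v+\e(1-M_v)f_v$ belongs to
$\K_v$. Differentiating at $\e=0$ gives $\E[(1-M_v)^2f_v]=0$, so
\begin{equation}\label{eq:EL}
 M_vf_v=f_v.
\end{equation}
Summing expectations, we get $\E[W^2]=\E W=\Psi(W)$.

To bound $\Psi(W)$ from below, list the vertices in depth-first order $\preceq$,
so that each vertex is immediately followed by its descendants. Put
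\[
 B_v':=B_v\setminus\bigcup_{u\prec v}B_u,\qquad
 b_v:=\P(B_v'\mid\G_v)\in\K_v,\qquad V:=\sum_vb_v .
\]
Then $\E V=\P(H(F))$. Let $u\preceq v$. The event $B_u'$ depends only on the edges
that are $\preceq u$, and this set of edges meets the path to $v$ exactly in the
path to $u\wedge v$. Hence
\[
 \E[b_u\mid\G_v]=\P(B_u'\mid\G_{u\wedge v})=\P(B_u'\mid\G_v).
\]
The events $B_u'$ are disjoint, so
\[
 \E[V^2]\le2\sum_v\E\Big[b_v\sum_{u\preceq v}\P(B_u'\mid\G_v)\Big]\le2\E V .
\]
Therefore $\E W=\Psi(W)\ge\Psi(V/2)\ge\frac12\P(H(F))$.

It remains to prove that $M_w\le1$ everywhere, and not only where $f_w>0$. Define
\begin{equation}\label{eq:Y}
 W_w:=\sum_{v\ge w}f_v,\qquad Y_w:=\E[W_w\mid\G_w].
\end{equation}
The variables $W_w$ and $W-W_w$ are conditionally independent given $\G_w$. By
\eqref{eq:EL} and Jensen's inequality,
\[
 Y_w=\sum_{v\ge w}\E[f_vM_v\mid\G_w]=\E[W_wW\mid\G_w]
 \ge Y_w^2+Y_w\,\E[W-W_w\mid\G_w]=Y_wM_w .
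\]
So $M_w\le1$ on $\{Y_w>0\}$. This settles the case $w=\rho$, where
$M_\rho=Y_\rho$. If $w\ne\rho$, then $W-W_w$ does not depend on $X_w$. On
$\{Y_w=0\}$ we therefore have
\[
 M_w=\E[W-W_w\mid\G_w]=\E[W-W_w\mid\G_{w^-}]\le M_{w^-}.
\]
Induction on $|w|$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:time}
There is a measure $\mu$ on $F$ with $\mu(F)=\E W$ and $I_h(\mu)\le4\E W$.
\end{lemma}

\begin{proof}
For $(v,t)\in F$, let $f_{v,t}$ equal $f_v$ if $t$ is the first time $s$ such that
$(v,s)\in F$ and $A(v,s)$ occurs, and let it be zero otherwise. Then $f_{v,t}$ is
$\G_v$-measurable, it vanishes off $A(v,t)$, and $\sum_Ff_{v,t}=W$. Define
$\mu(v,t):=\E f_{v,t}$.

The variable $\E[f_{v,t}\mid X(t)]$ depends only on the states at time $t$ of the
edges $u\le v$, and it vanishes unless all of them are open. Hence
\begin{equation}\label{eq:atom}
 \E[f_{v,t}\mid X(t)]=\mu(v,t)\,\frac{\1_{A(v,t)}}{\P(A(v,t))}.
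\end{equation}
Let $\F_t^-:=\sigma(X(s):s\le t)$ and $\F_t^+:=\sigma(X(s):s\ge t)$, and put
\[
 f_{v,t}^\pm:=\E[f_{v,t}\mid\F_t^\pm],\qquad W^\pm:=\sum_{(v,t)\in F}f_{v,t}^\pm .
\]
Since the edges are independent, $f_{v,t}^\pm$ is again $\G_v$-measurable.

Suppose $s\le t$. The Markov property at time $t$ and then at time $s$, followed by
\eqref{eq:atom} and \eqref{eq:cov}, gives
\[
 \E[f_{v,s}^-f_{w,t}^+]
 =\E\big[\E[f_{v,s}\mid X(s)]\,\E[f_{w,t}\mid X(t)]\big]
 =h\big((v,s);(w,t)\big)\,\mu(v,s)\,\mu(w,t).
\]
The kernel is symmetric and all terms are nonnegative, so
\begin{equation}\label{eq:pair}
 I_h(\mu)\le2\,\E[W^-W^+].
\end{equation}

Next we use the argument behind the classical energy inequality for increasing
processes (Dellacherie and Meyer, 1980, Chapter VI). Sum over the pairs
$(v,s),(w,t)\in F$ with $s\le t$, and note that $f_{v,s}^-$ is then
$\F_t^-$-measurable. This yields
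\[
 \E[(W^-)^2]\le2\sum_{s\le t}\E[f_{v,s}^-f_{w,t}^-]
 =2\sum_{s\le t}\E[f_{v,s}^-f_{w,t}]
 \le2\sum_{(v,s)\in F}\E\big[f_{v,s}^-\,\E[W\mid\G_v]\big].
\]
By \eqref{eq:W}, the right side is at most $2\E W$. In the same way,
$\E[(W^+)^2]\le2\E W$. Now apply the Cauchy--Schwarz inequality to
\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $F\subset G\times\R$ is finite and nonempty, the two lemmas give
\[
 \Cp_h(F)\ge\frac{\mu(F)^2}{I_h(\mu)}\ge\frac{\E W}{4}\ge\frac{\P(H(F))}{8}.
\]

To pass to general targets, call an edge \emph{weakly open} at $t$ if it is open
at $t$ or immediately before $t$. The set of such times is closed. Define
$\bar H(F)$ like $H(F)$, but with weakly open edges. We discard the null event
that two edges flip at the same time.

Let $F\subset G\times\R$ be compact, and let $F^{(k)}$ be increasing finite subsets
whose union is dense in $F$. In each section $\{t:(v,t)\in F\}$, only countably
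many points fail to be limit points from both sides. Almost surely no edge flips
at any of those points. A finite path that is weakly open at $t$ is open on an
interval on at least one side of $t$, and on a neighborhood of $t$ if nothing
flips at $t$. It follows that
\begin{equation}\label{eq:approx}
 \bar H(F)=H(F)=\bigcup_kH(F^{(k)})\quad\text{a.s.}
\end{equation}
This proves the upper bound for $F$. For the lower bound, let $\mu$ be a
probability measure on $F$ and put
$Z:=\int\1_{A(v,t)}\P(A(v,t))^{-1}\,d\mu$. Then $\E Z=1$, and
$\E[Z^2]=I_h(\mu)$ by \eqref{eq:cov}. Hence $\P(H(F))\ge\P\{Z>0\}\ge1/I_h(\mu)$.

Finally, let $F\subset\partial G\times\R$ be compact, and let $F_n$ be its
projection onto $G_n\times\R$. By compactness, $\bar H(F_n)\downarrow\bar H(F)$.
Also, $\Cp_h(F_n)=\Cp_{h_n}(F)$, where $h_n$ keeps only the factors with
$|u|\le n$ in \eqref{eq:h}. The kernels $h_n$ are continuous and increase to $h$.
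If the probability measure $\mu_n$ minimizes $I_{h_n}$ on $F$, and $\mu$ is a weak
limit point of these measures, then $I_{h_k}(\mu)\le\lim_nI_{h_n}(\mu_n)$ for
every $k$. Letting $k\to\infty$ shows that $\Cp_h(F_n)\downarrow\Cp_h(F)$. Thus
\eqref{eq:main} holds with $\bar H(F)$ in place of $H(F)$.

It remains to show that these two events agree a.s. For an edge $u$, let $S_u$ be
the set of times $t$ for which there is a ray $v\ge u$, with $(v,t)\in F$, whose
edges other than $u$ are all weakly open at $t$. This set is compact and
independent of $X_u$. The intensity of the flip times of $X_u$ is a multiple of
Lebesgue measure. So almost surely each flip time of $X_u$ that lies in $S_u$ is a
Lebesgue density point of $S_u$. On $\bar H(F)\setminus H(F)$, some edge $u$ closes
at a time $t\in S_u$. If $t$ is a density point, then $S_u$ contains uncountably
many times just before $t$ at which $u$ is open. At one of them no edge flips, and
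so $H(F)$ occurs. Hence $\bar H(F)\setminus H(F)$ is null.
\end{proof}

\section{\bf Proof of Theorem \ref{th:sharp}}

Fix $p\in(0,1)$. We need a tree on which the factor $2$ of \eqref{eq:Lyons} is
nearly attained at all large heights. The following is a version of Kolmogorov's
estimate for critical branching processes.

\begin{lemma}\label{lem:Gamma}
There exist a spherically symmetric tree $\Gamma$ of bounded degree, and numbers
$r_n\uparrow\infty$ with bounded increments, such that:
\begin{enumerate}
\item the average of $p^{-|v\wedge w|}$ over $v\in\Gamma_k$ and $w\in\Gamma_n$ is
 $r_{k\wedge n}$;
\item the height $\zeta$ of the open cluster of the root satisfies
 $\P\{\zeta\ge n\}\sim2/r_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\lceil1/p\rceil$ and $m_k:=p^k|\Gamma_k|$. Give each vertex of height $k$
exactly $d_k$ children, where $d_k=d$ if $m_k\le1$ and $d_k=1$ otherwise. Then
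$p\le m_k\le pd$ for all $k$. Put $r_n:=1+\sum_{k=1}^nq/m_k$. Part (1) follows from
the identity $p^{-j}=1+\sum_{k=1}^jqp^{-k}$.

Let $z_k$ be the probability that a given vertex of height $k$ is connected to one
of its descendants of height $n$. Theorem \ref{th:main} at a single time, together
with Remark \ref{rem:sym}, gives $z_k=O(1/(n-k+1))$. We have
$z_k=1-(1-pz_{k+1})^{d_k}$, and
\[
 \frac1{1-(1-x)^j}=\frac1{jx}+\frac{j-1}{2j}+O(x)\qquad(0<x\le1,\ 1\le j\le d).
\]
Therefore
\[
 \frac1{m_kz_k}=\frac1{m_{k+1}z_{k+1}}
 +\frac12\left(\frac1{m_k}-\frac p{m_{k+1}}\right)+O(z_{k+1}).
\]
Summing over $k<n$ gives $1/z_0=r_n/2+O(\log n)$. Since $r_n\asymp n$, this proves
(2).
\end{proof}

Fix also a spherically symmetric tree $\Gamma^*$ with $p^n|\Gamma^*_n|\asymp n$. In
the standard model, the root of a spherically symmetric tree $G$ percolates with
positive probability at a fixed time if and only if
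$\sum_n(p^n|G_n|)^{-1}<\infty$ (Lyons, 1992). It does so at some time in $[0,1]$ if
and only if $\sum_n(np^n|G_n|)^{-1}<\infty$ (H\"aggstr\"om, Peres, and Steif,
1997). Thus $\Gamma^*$ does not percolate at a fixed time. By stationarity, its
root percolates with positive probability at some time in any given interval of
positive length.

The next lemma converts examples with general targets into examples with targets
of the form $\partial G\times D$.

\begin{lemma}\label{lem:reduce}
Let $G$ be a finite tree with arbitrary edge parameters, let
$F\subset G\times[0,\frac12]$ be a nonempty target, and let $\e>0$. By adding edges
of probability $p$ and rate one, we can enlarge $G$ to a locally finite tree $G'$
that does not percolate at a fixed time, in such a way that some compact
$D\subseteq[0,1]$ satisfies
\[
 \P(H(\partial G'\times D))\ge\P(H(F))-\e,\qquad
 \Cp_h(\partial G'\times D)\le\Cp_h(F)+\e .
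\]
\end{lemma}

\begin{proof}
By \eqref{eq:approx} we may suppose that $F$ is finite. Let $t_1,\dots,t_m$ be its
times. We will replace each $t_i$ by a small cluster of times, and build a subtree
that is likely to open during that cluster but not during the others. For a large
integer $K$ put
\[
 N_i:=K^{3mi},\qquad D_i:=\{t_i+k/N_i:\ k=0,1,\dots,K^{2i}-1\}.
\]
Then $\diam D_i\le1/K$, and $N_i\diam D_j\le1$ when $j>i$. An \emph{$i$-spider}
consists of $\lceil K^{1-2i}p^{-N_i}\rceil$ paths, called legs, of length $N_i$
that share only their initial vertex.

Let $\pi_{ij}$ be the probability that a given leg of an $i$-spider is entirely open
at some time in $D_j$. If $j<i$, then $\pi_{ij}\le K^{2i-2}p^{N_i}$ by the union
bound. A leg becomes open at mean rate $qN_ip^{N_i}$, so $\pi_{ij}\le2p^{N_i}$ if
$j>i$. Since $p+qe^{-x}\le e^{-qx/2}$ for $0\le x\le1$, the second moment method
gives
\[
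 \pi_{ii}\ge K^{2i}p^{N_i}\Big/\sum_{k\in\mathbf Z}e^{-q|k|/2}.
\]
So, as $K\to\infty$, the probability that an $i$-spider has an open leg at some
time in $D_j$ tends to one if $j=i$, and to zero otherwise.

For each $(v,t_i)\in F$ attach an $i$-spider at $v$. Let $\Lambda$ be the set of far
ends of all the legs, and let $D_0:=\bigcup_{i=1}^mD_i$. With probability tending to
one, no edge of $G$ flips within $1/K$ of any $t_i$. Hence
$\P(H(\Lambda\times D_0))\ge\P(H(F))-o(1)$.

Call $(w,t)\in\Lambda\times D_0$ \emph{matched} if $w$ belongs to the spider of some
$(v,t_i)$ and $t\in D_i$. On matched points, the map $(w,t)\mapsto(v,t_i)$
multiplies $h$ by at most $1+o(1)$. So the matched points have capacity at most
$\Cp_h(F)+o(1)$. The remaining points are hit with probability $o(1)$, and thus
have capacity $o(1)$ by \eqref{eq:main}. By subadditivity,
$\Cp_h(\Lambda\times D_0)\le\Cp_h(F)+o(1)$.

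Fix a large $K$, and put $D:=D_0+[0,\delta]$. As $\delta\downarrow0$, we have
$\Cp_h(\Lambda\times D)\to\Cp_h(\Lambda\times D_0)$, and the probability that some
edge of the finite tree built so far flips during $D$ tends to zero. Fix a small
$\delta$, and form $G'$ by attaching $M$ copies of $\Gamma^*$ at each
$w\in\Lambda$. If $M$ is large, then with high probability every $w\in\Lambda$ is
connected to infinity through these copies at some time in each interval
$[t,t+\delta]$, $t\in D_0$. This gives the first inequality. Every ray of $G'$
passes through $\Lambda$, so
$\Cp_h(\partial G'\times D)\le\Cp_h(\Lambda\times D)$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We will make time behave like a second, independent copy of $\Gamma$, and then ask
that the product of the two cluster heights be large.

Fix $\theta>1$ and an integer $L\ge1$. For large $K$, choose heights
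$a_0<\dots<a_L=:n$ such that $r_{a_i}\sim K\theta^i$ as $K\to\infty$. Let $\eta>0$
be small. The tree $G$ begins with a path of edges $u_1,\dots,u_n$, which we call
the \emph{stem}, where $u_i$ has rate $\eta^{-2i-1}$. At the end of the stem we
attach the first $n$ levels of $\Gamma$, with rate one. All edge probabilities are
$p$, and heights in $\Gamma$ are measured from its own root.

Number the children of each vertex of $\Gamma$ from $0$, so that a vertex
$x\in\Gamma_k$ is a string of digits $x_1,\dots,x_k$. Define
\[
 t_x:=\sum_{i=1}^kx_i\eta^{2i},\qquad J_x:=[t_x,\,t_x+\eta^{2k+2}],\qquad
 F:=\bigcup_{i=0}^L\ \bigcup_{x\in\Gamma_{a_{L-i}}}\Gamma_{a_i}\times J_x .
\]
As $\eta\downarrow0$, the following hold for $1\le k\le n$.
\begin{enumerate}
\item[(a)] The times $t_x$, $x\in\Gamma_k$, are at least $\eta^{2k}/2$ apart. So the
 states $X_{u_k}(t_x)$ are asymptotically independent.
\item[(b)] For $x\in\Gamma_k$, all intervals $J_y$ with $y\ge x$ lie within
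 $O(\eta^{2k+2})$ of $t_x$. With probability tending to one, $u_k$ does not flip in
 that range.
\item[(c)] For $x\in\Gamma_k$ and $i>k$, the rate of $u_i$ times the length of $J_x$
 is at least $1/\eta$. With probability tending to one, $u_{k+1},\dots,u_n$ are
 therefore simultaneously open at some time in $J_x$.
\end{enumerate}
Call $x\in\Gamma_k$ open if $u_k$ is open at time $t_x$. By (a), this converges in
law to Bernoulli percolation on the first $n$ levels of $\Gamma$. By (b) and (c),
outside an event of vanishing probability, the stem is open at some time in $J_x$
exactly when $x$ is connected to the root in this percolation. The attached copy of
$\Gamma$ is independent of the stem, and with probability tending to one it does
not change during the times involved. Hence, if $\zeta'$ is an independent copy of
$\zeta$,
\[
 \lim_{\eta\downarrow0}\P(H(F))
 =\P\{\zeta\ge a_L\}\P\{\zeta'\ge a_0\}
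 +\sum_{i<L}\P\{a_i\le\zeta<a_{i+1}\}\P\{\zeta'\ge a_{L-i}\}.
\]
By Lemma \ref{lem:Gamma}, as $K\to\infty$ this is asymptotic to
\begin{equation}\label{eq:P8}
 \frac4{K^2\theta^L}\left(1+L\,\frac{\theta-1}\theta\right).
\end{equation}

We turn to the capacity. If $s\in J_x$ and $t\in J_y$, then the distance bound in
(b) gives, uniformly as $\eta\downarrow0$,
\[
 h\big((v,s);(w,t)\big)\ge(1-o(1))\,p^{-|v\wedge w|}\,p^{-|x\wedge y|}.
\]
The product kernel on the right is positive semidefinite. So we may average over
the automorphisms of $\Gamma$ in each variable. By Lemma \ref{lem:Gamma},
\[
 \liminf_{\eta\downarrow0}\frac1{\Cp_h(F)}\ge
 \min_\mu\sum_{i,j=0}^L\mu_i\mu_j\,r_{a_i\wedge a_j}\,r_{a_{L-i}\wedge a_{L-j}}
 \sim K^2\theta^L\min_\mu\sum_{i,j=0}^L\mu_i\mu_j\theta^{-|i-j|},
\]
where $\mu$ runs over probability vectors. Let $\nu_0=\nu_L:=\theta/(\theta+1)$, and
$\nu_j:=(\theta-1)/(\theta+1)$ for $0<j<L$. Then $\sum_j\theta^{-|i-j|}\nu_j=1$ for
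all $i$, so the last minimum equals $1/\sum_j\nu_j$. The capacity is thus
asymptotically at most
\begin{equation}\label{eq:C8}
 \frac1{K^2\theta^L}\left(1+L\,\frac{\theta-1}{\theta+1}\right).
\end{equation}
As $L\to\infty$, the ratio of \eqref{eq:P8} to \eqref{eq:C8} tends to
$4(\theta+1)/\theta$. This tends to $8$ as $\theta\downarrow1$. Lemma
\ref{lem:reduce} now yields the first assertion.

For the second, Theorem \ref{th:main} shows that $\partial\Gamma^*\times[0,1]$
carries a probability measure of finite energy $I$. Join $M$ copies of $\Gamma^*$ at
their roots, and average this measure over the copies. The resulting energy is
$1+(I-1)/M$. So the capacity and the hitting probability both tend to one as
$M\to\infty$.
\end{proof}

\section{\bf On the Standard Model}

In this section $p_u\equiv p$ and $\lambda_u\equiv1$. The times at which a long path
is open now typically form a single short interval within any bounded window. This
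rules out the nested structure that we used above. The next result implies the
upper bound of Theorem \ref{th:standard}: let the capacity tend to zero, and then
let $n_0\to\infty$.

\begin{proposition}\label{pr:upper}
There are numbers $\gamma_n\to1$, depending only on $p$, with the following
property. If $n_0\ge1$ and $F$ is a target with $c:=\Cp_h(F)<p^{n_0}$, then
\[
 \P(H(F))\le(2+2\sqrt2)\,\frac{\sup_{n>n_0}\gamma_n}{(1-p^{-n_0}c)^2}\;c .
\]
\end{proposition}

\begin{proof}
By the approximations of Section 3, we may suppose that $G$ and
$F\subset G\times\R$ are finite. Let $\nu$ attain the supremum in Remark
\ref{rem:cap}. Then $\nu(F)=I_h(\nu)=c$, and $\int h(\cdot\,;z)\,\nu(dz)\ge1$ on $F$.
Write
\[
 h\big((v,s);(w,t)\big)=1+\sum_{\rho<u\le v\wedge w}k_{|u|}(s-t),\qquad
 k_n(t):=qp^{-n}e^{-|t|}\big(p+qe^{-|t|}\big)^{n-1}.
\]
Let $\nu_u$ be the time marginal of the restriction of $\nu$ to $\{v\ge u\}$, and
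put $\phi_u:=k_{|u|}*\nu_u$. Then $\phi_u\le qp^{-|u|}c$. With
$\delta:=1-p^{-n_0}c$, we therefore have
\begin{equation}\label{eq:phi}
 \sum_u\int\phi_u\,d\nu_u\le c,\qquad
 \sum_{u\le v,\ |u|>n_0}\phi_u(t)\ge\delta\quad\text{for all }(v,t)\in F.
\end{equation}

\emph{Step 1.} Fix an interval $J=[a,a+1]$ and let $F_J:=F\cap(G\times J)$. Take $W$
and $Y_u$ from Lemma \ref{lem:tree} and \eqref{eq:Y}, applied to $F_J$. Define
\[
 R_u:=\{t\in J:A(u,t)\text{ occurs}\},\qquad g_u:=\sup_{R_u}\phi_u,\qquad
 \kappa_u:=q\exp(-\diam R_{u^-}),
\]
where the supremum over the empty set and its diameter are zero. By \eqref{eq:phi},
$\delta W\le\sum_{|u|>n_0}g_uW_u$, and so
\begin{equation}\label{eq:cover}
 \delta\,\E W\le\sum_{|u|>n_0}\E[g_uY_u].
\end{equation}
Given $\G_{u^-}$, the edge $u$ is closed throughout $R_{u^-}$ with probability at
least $\kappa_u$, and in that event $Y_u=0$. By the Cauchy--Schwarz inequality,
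$\mathrm{Var}(Y_u\mid\G_{u^-})\ge\kappa_u\E[Y_u^2\mid\G_{u^-}]$. Moreover,
\[
 W-\E W=\sum_{u\ne\rho}\big(Y_u-\E[Y_u\mid\G_{u^-}]\big).
\]
These terms are orthogonal: of two distinct edges, one is not on the path to the
other, and we may integrate its process out first. Hence
$\sum_u\E[\kappa_uY_u^2]\le\E[W^2]=\E W$. Applying the Cauchy--Schwarz inequality to
\eqref{eq:cover}, and then \eqref{eq:W}, we obtain
\begin{equation}\label{eq:block}
 \delta^2\,\P(H(F_J))\le2\sum_{|u|>n_0}\E[g_u^2/\kappa_u].
\end{equation}

\emph{Step 2.} Fix $u$, and write $n:=|u|\ge2$ and $\phi:=\phi_u$. Whatever its state
at time zero, an edge is open at a given time $t\ge n^{-1/2}$ with probability at
most $p+qe^{-1/\sqrt n}$. Counting the expected number of openings, we see that a
path of $n-1$ edges, started in any state, is open at some time in $[n^{-1/2},1]$
with probability at most
\[
 \e_n:=n\big(p+qe^{-1/\sqrt n}\big)^{n-2}\longrightarrow0 .
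\]
Let $s<t$ lie in $J$, with $t-s\le n^{-1/2}$. Apply this bound forward from $t$ and,
by reversibility, backward from $s$. Since $\diam R_{u^-}\le1$ always,
\begin{equation}\label{eq:kappa}
 \E[1/\kappa_u\mid X(s),X(t)]\le\beta_n/q,\qquad
 \beta_n:=e^{3/\sqrt n}+6\e_n\longrightarrow1 .
\end{equation}

Take a fine dyadic partition $a=t_0<t_1<\cdots$ of $J$, and let $A_i:=A(u,t_i)$.
Then
\[
 \max_i\phi(t_i)^2\1_{A_i}\le\phi(a)^2\1_{A_0}
 +\sum_{i\ge1}\Big\{\phi(t_i)^2\1_{A_i\setminus A_{i-1}}
 +\big(\phi(t_i)^2-\phi(t_{i-1})^2\big)_+\1_{A_i}\Big\}.
\]
Here $\P(A_i)=p^n$ and $\P(A_i\setminus A_{i-1})\le p^nnq(t_i-t_{i-1})$. Divide by
$\kappa_u$, take expectations using \eqref{eq:kappa}, and refine the partition. The
maximum increases to $g_u^2$ by right-continuity, and $\phi$ is Lipschitz. Thus
\[
 \E[g_u^2/\kappa_u]\le\frac{\beta_np^n}q
 \left(\phi(a)^2+\int_J\big\{nq\phi^2+((\phi^2)')_+\big\}\,dt\right).
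\]
Now sum \eqref{eq:block} over the intervals $[a+j,a+j+1]$, $j\in\mathbf Z$, and
average over $a\in[0,1]$. Since $\phi$ vanishes at infinity,
$\int((\phi^2)')_+=\int|\phi\phi'|$. With $\theta_n:=nq+1$, we get
\begin{equation}\label{eq:sum}
 \delta^2\,\P(H(F))\le2\sum_{n>n_0}\sum_{|u|=n}\frac{\beta_np^n}q
 \int_\R\big(\theta_n\phi_u^2+|\phi_u\phi_u'|\big)\,dt .
\end{equation}

\emph{Step 3.} Let $S_n-1$ be binomial with parameters $n-1$ and $q$. Then
$k_n(t)=qp^{-n}\E e^{-S_n|t|}$, which has Fourier transform
$\hat k_n(\xi)=2qp^{-n}\E[(S_n+\xi^2/S_n)^{-1}]$. Consequently,
\[
 \left(\theta_n+\frac{\xi^2}{\theta_n}\right)\hat k_n(\xi)\le2qp^{-n}\alpha_n,
 \qquad\alpha_n:=\E\max\left(\frac{\theta_n}{S_n},\frac{S_n}{\theta_n}\right).
\]
We have $\alpha_n\to1$ by the law of large numbers, because $1\le S_n\le n$ and
$\P\{S_n<\theta_n/2\}$ is exponentially small. The inequality
$\theta x^2+|xy|\le\frac12(1+\sqrt2)(\theta x^2+y^2/\theta)$ and Plancherel's theorem
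now give
\[
 \frac{p^n}q\int_\R\big(\theta_n\phi_u^2+|\phi_u\phi_u'|\big)\,dt
 \le(1+\sqrt2)\,\alpha_n\int\phi_u\,d\nu_u .
\]
Insert this in \eqref{eq:sum} and use \eqref{eq:phi}. The proposition follows with
$\gamma_n:=\alpha_n\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:standard}]
Only the lower bound remains. We attach $\Gamma$ to a long stem, and let the height
that must be reached in $\Gamma$ vary slightly with time.

Let $\psi$ be the even function of period $2$ such that
$\psi(s)=1-\frac18\min(s,\frac14)$ on $[0,1]$. Thus $\frac{31}{32}\le\psi\le1$. Given
integers $L$, $K$ and $N$, choose $n$ with $r_n\ge2K$. Let $G$ be a stem of $N$ edges
followed by the first $n$ levels of $\Gamma$, and put
\[
 F:=\left\{\Big(v,\frac s{qN}\Big):\ v\in\Gamma,\ |v|\le n,\ 0\le s\le2L,\
 r_{|v|}\ge\frac K{\psi(s)}\right\}.
\]
Heights are again measured in $\Gamma$. We let $N\to\infty$, then $K\to\infty$, and
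then $L\to\infty$.

\emph{The probability.} For $s_1<\dots<s_k$, the stem is open at all of the times
$s_i/(qN)$ with probability $(1+o(1))p^Ne^{-(s_k-s_1)}$. By inclusion--exclusion, it
is open at one or more of them with probability
\[
 (1+o(1))\,p^N\Big(1+\sum_{i<k}\big(1-e^{-(s_{i+1}-s_i)}\big)\Big).
\]
For $x>0$, consider the set $\{s\in[0,2L]:\psi(s)\ge x\}$. Let $\ell(x)$ be its length
plus the sum of $1-e^{-g}$ over the lengths $g$ of the gaps between its components.
Approximating by finite subsets, we see that the stem is open at $s/(qN)$ for some
$s$ in this set with probability at least $(\ell(x)-o(1))p^N$.

The copy of $\Gamma$ is independent of the stem, and with probability tending to one
it does not change during $[0,2L/(qN)]$. Hence
\[
 \liminf_{N\to\infty}p^{-N}\P(H(F))\ge\E\,\ell(K/r_{\zeta\wedge n}).
\]
By Lemma \ref{lem:Gamma}, $K\,\P\{K/r_{\zeta\wedge n}\le x\}\to2x$ for
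$\frac12\le x\le1$. The function $\ell$ is nonincreasing, constant on
$(0,\frac{31}{32}]$, and zero on $(1,\infty)$. At the level $x=\psi(\sigma)$, where
$0<\sigma<\frac14$, there are $L$ gaps of length $2-2\sigma$. So, as $K\to\infty$,
\begin{equation}\label{eq:A}
\begin{gathered}
 \E\,\ell(K/r_{\zeta\wedge n})\sim\frac2K\int_0^1\ell(x)\,dx=\frac{4L\mathsf A}K,\\
 \mathsf A:=\int_0^1\Big(\psi+\tfrac12|\psi'|\big(1-e^{-2(1-s)}\big)\Big)ds .
\end{gathered}
\end{equation}

\emph{The capacity.} In the rescaled time variable, $p^Nh$ converges uniformly to
$p^{-|v\wedge w|}e^{-|s-t|}$. By Remark \ref{rem:sym} and Lemma \ref{lem:Gamma},
\[
 \limsup_{N\to\infty}p^{-N}\Cp_h(F)\le\frac1{K\inf_\nu Q(\nu)},\qquad
 Q(\nu):=\iint\frac{e^{-|s-t|}\,\nu(ds)\,\nu(dt)}{\max(\psi(s),\psi(t))},
\]
where $\nu$ runs over the probability measures on $[0,2L]$. For
$0<x<\frac{32}{31}$, let $\nu_x$ be the restriction of $\nu$ to
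$E_x:=\{1/\psi\ge x\}$. Then $Q(\nu)=\int I_0(\nu_x)\,dx$, where $I_0$ denotes energy
in the kernel $e^{-|s-t|}$. This kernel is twice the Green function of $1-d^2/ds^2$.
So every $\phi\in H^1(\R)$ satisfies
\begin{equation}\label{eq:dual}
 \Big(\int\phi\,d\nu_x\Big)^2\le I_0(\nu_x)\,\|\phi\|^2,\qquad
 \|\phi\|^2:=\frac12\int_\R(\phi^2+\phi'^2)\,ds .
\end{equation}

Define $\phi_x$ on $[0,2L]$ as follows. On $E_x$ let $\phi_x:=\psi$. If
$x=1/\psi(\sigma)>1$, then the complement of $E_x$ consists of the intervals
$(2j-\sigma,2j+\sigma)$, and on these we let
$\phi_x(s):=\psi(\sigma)\cosh(s-2j)/\cosh\sigma$. Outside $[0,2L]$, extend $\phi_x$
continuously with exponential decay at rate one. Then
$\int(\int\phi_x\,d\nu_x)\,dx=1$. Since
$\int_0^\sigma(\cosh^2s+\sinh^2s)\,ds=\cosh\sigma\sinh\sigma$, we also have
\[
 \int\|\phi_x\|^2\,dx=L\mathsf B+O(1),\qquad
 \mathsf B:=\int_0^1\Big(\psi+\frac{\psi'^2}\psi+|\psi'|\tanh s\Big)ds .
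\]
By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
$1\le Q(\nu)(L\mathsf B+O(1))$. Thus
\begin{equation}\label{eq:B}
 \limsup_{N\to\infty}p^{-N}\Cp_h(F)\le\frac{L\mathsf B+O(1)}K .
\end{equation}

\emph{The ratio.} By \eqref{eq:A} and \eqref{eq:B}, the ratio $\P(H(F))/\Cp_h(F)$ is
asymptotically at least $4\mathsf A/\mathsf B$, while $\Cp_h(F)\to0$. Now
$|\psi'|=\frac18$ on $(0,\frac14)$ and $\psi'=0$ on $(\frac14,1)$. Using
$\tanh s\le s$, we find that
\[
 \mathsf A-\mathsf B\ge\frac1{32}\left(\frac{1-e^{-3/2}}2-\frac4{31}-\frac18\right)
 >0.004,\qquad
 \mathsf B\le\frac{249}{256}+\frac1{32}\left(\frac4{31}+\frac18\right)<1 .
\]
Therefore $4\mathsf A/\mathsf B>4.016$. Apply Lemma \ref{lem:reduce}, with $\e$ small
compared with $\Cp_h(F)$, to finish.
\end{proof}

\end{document}
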